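\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Np{{{\mathbb N}^+}}
\def\un{{\underline n}}
\def\Dun{{\Delta_{\un}}}
\def\Dunp{{\Delta_{\un}^+}}
\def\tI{\tilde{I}}
\def\tT{\tilde{T}}
\def\tOmega{\tilde{\Omega}}
\def\tUpsilon{\tilde{\Upsilon}}
\def\vell{\vec{\ell}}

\begin{document}

\title[A short proof of the infimax representation]
{A short proof of the geometric representation of the infimax
S-adic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyland and Severa proved that each three symbol infimax minimal set
is topologically conjugate to the attractor of an interval translation
map (ITM), made continuous by doubling points. They also found the
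fibers of the corresponding map on the two-sided minimal set.
We give a short, self-contained proof of both statements. The
parameters of the ITM come from the fixed point of a contraction.
An orbit, sampled at the symbols other than $1$, is an orbit of a
smaller map of the same kind, and the sampling desubstitutes its
itinerary. The theorem follows because the domains of the smaller
maps shrink to a point. Neither a prefix-suffix automaton nor any
general theorem on ITM is needed.
\end{abstract}

\maketitle

\section{Introduction}
Composing an infinite list of substitutions produces a subshift,
called an S-adic system (see \cite{BD} for a survey). A geometric
representation of such a system is a concrete map, with a partition
of its domain, whose itineraries reproduce the subshift. This paper
concerns the representation of the family
\begin{equation}\label{subdef}
\Lambda_n\colon\quad 1\mapsto 2,\qquad 2\mapsto 31^{n+1},\qquad
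3\mapsto 31^n.
\end{equation}

These substitutions solve an extremal problem. Consider the one-sided
sequences that have prescribed digit frequencies and are
lexicographically at least as large as all their shifts. Their infimum
is called the \textit{infimax}, and Boyland, de Carvalho and Hall
\cite{BCH} showed how to obtain it by composing the $\Lambda_n$.
For a list $\un = n_1n_2\dots$ of positive integers, put
\begin{equation}\label{alpha}
\alpha = \lim_{k\to\infty}
\Lambda_{n_1}\Lambda_{n_2}\cdots\Lambda_{n_k}(3).
\end{equation}
The closure $\Dunp$ of the shift orbit of $\alpha$ is the
\textit{infimax minimal set} of $\un$.

An \textit{interval translation map} (ITM) cuts an interval into
finitely many pieces and translates each back into the interval,
possibly with overlaps \cite{BK}. Its \textit{attractor} is the
intersection of the images of all its iterates. Boyland and Severa
\cite{BS} proved the following.

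\begin{thm}\label{main}
For each list $\un$ of positive integers there is an ITM on three
intervals whose attractor, after the backward orbits of the two
discontinuities are doubled, is topologically conjugate to $\Dunp$.
The conjugacy is given by itineraries and reverses order.
The two-sided infimax minimal set maps onto the same attractor,
two-to-one over the forward orbit of $0$ and one-to-one elsewhere.
\end{thm}

The precise statement is Theorem~\ref{maintext} below, which is
Theorem 11.2 of \cite{BS}. Our purpose is to give it a short proof.

There are two earlier approaches. Bruin and Troubetzkoy \cite{BT},
extending an example of Boshernitzan and Kornfeld \cite{BK}, found
\eqref{subdef} by computing first return maps in a family of ITM.
They locate the parameters with a Gauss map, take minimality of the
attractor from a theorem of Schmeling and Troubetzkoy \cite{ST}, and
obtain a coding up to a countable exceptional set
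\cite[Theorem 7]{BT}. Recent papers such as \cite{BR} and \cite{HS}
quote the coding in this form. Boyland and Severa obtain the exact
conjugacy and the two-sided statement by adapting the method of Rauzy
\cite{R} and Canterini and Siegel \cite{CS}. Their proof passes through
the path space of a prefix-suffix automaton, a case analysis of the
sequences determined by paths, Birkhoff's contraction theorem, and the
extreme values of a series indexed by paths. It also imports minimality
and aperiodicity from \cite{BCH}, and it needs \cite{BT} and \cite{ST}
to see that the image is the whole attractor.

The proof here has one computation, Lemma~\ref{derive}. This is the
first return computation of \cite{BT}, with two changes. We apply it to
single orbits, one-sided or two-sided, and only in the direction of
desubstitution. We also use closed intervals and allow either branch
at a common endpoint, so the doubled points need no separate treatment.
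Repeating the computation confines an orbit to intervals $[0,x_k]$ with
$x_k\to0$, and this has three consequences.
\begin{itemize}
\item Every orbit has infimum $0$, so a point can be read off
from its itinerary.
\item The itinerary of a two-sided orbit can be desubstituted forever,
so the whole attractor is coded by $\Dunp$.
\item A point where two two-sided orbits merge lies in every $[0,x_k]$,
so it is $0$.
\end{itemize}
The numbers $x_k$ are supplied by Banach's fixed point theorem.

Several other ingredients are borrowed. The equation for the $x_k$ is
the Gauss map of \cite{BT} in other coordinates. The doubling of points
goes back to Keane \cite{K}. Lemma~\ref{minset} is the usual argument
for primitive, left proper substitutions; these properties of
\eqref{subdef}, and the device of cutting a sequence at the symbols
other than $1$, appear in \cite[\S2]{BR}. Formula \eqref{formula} is of
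the kind familiar from the Gottschalk--Hedlund theorem \cite{GH}.
No result of these papers is assumed.

The proof occupies Sections~\ref{prelim}--\ref{georep}.
Section~\ref{compare} checks that the objects constructed are exactly
those of \cite{BS}. Section~\ref{zero} extends the theorem to lists
containing $\Lambda_0$, a case set aside in \cite[Remark 7.4(b)]{BS}.

\section{Preliminaries}\label{prelim}
Fix $\un\in(\Np)^{\Np}$. Let $\Sigma_3^+$ and $\Sigma_3$ be the spaces
of one-sided and two-sided sequences on $\{1,2,3\}$, with the product
topology. The left shift is $S$, and $\pi\colon\Sigma_3\to\Sigma_3^+$
forgets the negative coordinates. Write
$\Lambda^{(k)}=\Lambda_{n_1}\cdots\Lambda_{n_k}$ and call the three
words $\Lambda^{(k)}(a)$ the \textit{$k$-blocks}.

Since $\Lambda_n(3)=31^n$, the limit \eqref{alpha} exists. The product
$\Lambda_n\Lambda_m$ is
\begin{equation}\label{two}
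1\mapsto 31^{n+1},\qquad 2\mapsto 31^n2^{m+1},\qquad 3\mapsto 31^n2^m.
\end{equation}
Hence, for $k\ge2$, all $k$-blocks begin with
$P_k:=\Lambda^{(k-2)}(3)$, and $|P_k|\to\infty$. It also follows that
the words $\Lambda^{(2k)}(1)$ and $\Lambda^{(2k)}(2)$ grow leftward to
left infinite sequences $\beta=\dots1$ and $\hat\beta=\dots2$. Put
$t=\beta.\alpha$ and $\hat t=\hat\beta.\alpha$. The \textit{two-sided
infimax minimal set} $\Dun$ is the closure of the full shift orbit
of $t$.

Call a sequence \textit{decomposable} if for every $k$ it is a
concatenation of $k$-blocks. By construction $\alpha$, $t$ and $\hat t$
are decomposable.

\begin{lem}\label{minset}
The sets $\Dunp$ and $\Dun$ are minimal, $\pi(\Dun)=\Dunp$, and $\Dun$
contains every decomposable two-sided sequence.
\end{lem}

\begin{proof}
Each word in \eqref{two} begins with $31$, and $\Lambda_n(31)$ contains
all three symbols. So each $(k+3)$-block is a concatenation of
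$k$-blocks in which all three appear. Therefore each word
$\Lambda^{(k)}(a)P_k$ occurs in $\alpha$ with bounded gaps.

Let $w$ be a factor of a decomposable sequence, and take $k$ with
$|P_k|\ge|w|$. Since $w$ starts inside a $k$-block and the next
$k$-block begins with $P_k$, it is a factor of some
$\Lambda^{(k)}(a)P_k$. Thus $w$ occurs in $\alpha$ with bounded gaps.

In particular every factor of $\alpha$ recurs with bounded gaps. So
$\Dunp$ is minimal, and so is the set $X$ of two-sided sequences whose
factors all occur in $\alpha$, and $\pi(X)=\Dunp$. We have just seen
that $X$ contains every decomposable two-sided sequence. As $t$ is
one of them, $X=\Dun$.
\end{proof}

\section{The parameters}\label{param}

\begin{lem}\label{scales}
There are numbers $1=x_0>x_1>x_2>\cdots$ tending to $0$ with
\begin{equation}\label{rec}
x_k-x_{k+2}=(n_{k+1}+1)\,x_{k+1}-x_{k+3}\qquad(k\ge0).
\end{equation}
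\end{lem}

\begin{proof}
Define a self-map $F$ of $[0,1]^{\Np}$ by
\[
F(r)_k=\frac{1}{n_k+1+r_{k+1}(1-r_{k+2})}.
\]
The denominator is at least $2$, so
\begin{equation}\label{lip}
|F(r)_k-F(r')_k|\le
\tfrac14\bigl(|r_{k+1}-r'_{k+1}|+|r_{k+2}-r'_{k+2}|\bigr).
\end{equation}
Thus $F$ is a contraction in the supremum metric. Its fixed point $r$
satisfies $0<r_k\le1/2$. Put $x_k=r_1\cdots r_k$. Multiplying
$1/r_{k+1}=1/F(r)_{k+1}$ by $x_{k+1}$ gives \eqref{rec}.
\end{proof}

\section{Walks and their desubstitution}\label{walks}
For each $k\ge0$, cover $[0,x_k]$ by three closed intervals and give
each a translation:
\begin{align*}
J_3^{(k)}&=[0,x_{k+2}], &
J_2^{(k)}&=[x_{k+2},x_{k+1}], &
J_1^{(k)}&=[x_{k+1},x_k],\\
\ell_3^{(k)}&=x_k-x_{k+2}, &
\ell_2^{(k)}&=-x_{k+2}, &
\ell_1^{(k)}&=-x_{k+1}.
\end{align*}
We omit the superscript when $k=0$.

\begin{defin}
A \textit{$k$-walk} is a sequence of pairs $(y_j,s_j)$, indexed by
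$j\ge0$ or by $j\in\Z$, such that
\[
y_j\in J^{(k)}_{s_j}\quad\text{and}\quad y_{j+1}=y_j+\ell^{(k)}_{s_j}
\]
for all $j$. The $y_j$ are its \textit{positions} and $(s_j)$ is its
\textit{itinerary}.
\end{defin}

\begin{lem}\label{derive}
Cut the itinerary of a $k$-walk in front of each symbol other than $1$,
discarding any initial run of $1$'s if the walk is one-sided. Then each
piece equals $\Lambda_{n_{k+1}}(b)$ for some symbol $b$. The first
positions of the pieces, paired with these symbols $b$, form a
$(k+1)$-walk, which is two-sided if the original walk is.
\end{lem}

\begin{proof}
The argument is the same for all $k$, so take $k=0$ and write $n=n_1$.
Each symbol $1$ lowers the position by $x_1$, so runs of $1$'s have
bounded length and the cuts go on forever in each direction that the
walk does. Let $y$ and $y'$ be the first positions of two consecutive
pieces. Both lie in $J_3\cup J_2=[0,x_1]$.

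Suppose the piece at $y$ starts with $2$. Then $y\in J_2=J_1^{(1)}$.
The next position is $y-x_2<x_1$, so the next symbol is not $1$.
Hence the piece is $2=\Lambda_n(1)$, and $y'=y+\ell_1^{(1)}$.

Otherwise the piece is $31^m$ for some $m\ge0$, and $y\in[0,x_2]$.
By \eqref{rec},
\[
y'=y+(x_0-x_2)-mx_1=(n+1-m)\,x_1+(y-x_3).
\]
Since $0\le y'\le x_1$ and $|y-x_3|<x_1$, there are just two
possibilities.
\begin{itemize}
\item $m=n+1$ and $y\ge x_3$. Then the piece is $\Lambda_n(2)$,
$y\in J_2^{(1)}$, and $y'=y+\ell_2^{(1)}$.
\item $m=n$ and $y\le x_3$. Then the piece is $\Lambda_n(3)$,
$y\in J_3^{(1)}$, and $y'=y+\ell_3^{(1)}$.\qedhere
\end{itemize}
\end{proof}

We call the new walk the \textit{derived walk}. Deriving a $0$-walk $k$
times gives a $k$-walk whose positions are among the original ones.

\begin{lem}\label{conseq} $\ $
\begin{enumerate}[(a)]
\item Every one-sided $0$-walk satisfies
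\begin{equation}\label{formula}
y_0=-\inf_{m\ge0}\,(\ell_{s_0}+\dots+\ell_{s_{m-1}}).
\end{equation}
\item A one-sided $0$-walk with $y_0=0$ has itinerary $\alpha$ and has
infinitely many distinct positions.
\item The itinerary of a two-sided $0$-walk lies in $\Dun$.
\item If two two-sided $0$-walks have $y_0=y_0'$ and
$s_{-1}\ne s'_{-1}$, then $\{s_{-1},s'_{-1}\}=\{1,2\}$ and $y_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $k$-th derived walk lies in $[0,x_k]$, so $\inf_m y_m=0$.
This is \eqref{formula}.

(b) At every level the position $0$ can only carry the symbol $3$.
So nothing is ever discarded, and each derived walk starts with
$(0,3)$. Thus the itinerary begins with $\Lambda^{(k)}(3)$ for all $k$.
The second position of the $k$-th derived walk is $x_k-x_{k+2}$, and
these numbers are positive and tend to $0$.

(c) By Lemma~\ref{derive} the itinerary is decomposable, so
Lemma~\ref{minset} applies.

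(d) Suppose two two-sided $k$-walks satisfy the hypothesis. A step with
symbol $1$, $2$ or $3$ ends, respectively, in
\[
[0,\,x_k-x_{k+1}],\qquad[0,\,x_{k+1}-x_{k+2}],\qquad
[x_k-x_{k+2},\,x_k].
\]
The third interval misses the other two. So
$\{s_{-1},s'_{-1}\}=\{1,2\}$ and $y_0<x_{k+1}$. In particular neither
$s_0$ nor $s_0'$ is $1$, and both walks are cut at index $0$. The pieces
just before this cut end in different symbols. Hence the two derived
walks, indexed from this cut, satisfy the hypothesis again with the
same $y_0$. By induction $y_0<x_{k+1}$ for all $k$.
\end{proof}

\section{The geometric representation}\label{georep}
Let $\mu_1=x_2$ and $\mu_2=x_1$. The representing ITM on $I=[0,1]$ is
\[
T(y)=\begin{cases}
y+1-\mu_1, & y\in[0,\mu_1),\\
y-\mu_1, & y\in[\mu_1,\mu_2),\\
y-\mu_2, & y\in[\mu_2,1].
\end{cases}
\]
Its three translations, from left to right, are
$\ell_3,\ell_2,\ell_1$.

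Let $D$ be the countable set of $y\in(0,1)$ with
$T^j(y)\in\{\mu_1,\mu_2\}$ for some $j\ge0$. Form $\tI$ from $I$ by
replacing each $y\in D$ with two adjacent points $y^-<y^+$; for
$y\notin D$ both $y^-$ and $y^+$ mean $y$. In the order topology $\tI$
is compact and metrizable, and it is partitioned by the open and closed
intervals
\[
\tI_3=[0,\mu_1^-],\qquad\tI_2=[\mu_1^+,\mu_2^-],\qquad
\tI_1=[\mu_2^+,1].
\]
Define $\tT(y^\pm)=(y+\ell_a)^\pm$ on $\tI_a$, reading $0$ as $0^+$ and
$1$ as $1^-$. An interior point $y$ of $J_a$ lies in $D$ exactly when
$y+\ell_a$ does. So $\tT$ maps each $\tI_a$ by an order isomorphism onto
a closed interval of $\tI$, and is continuous. The \textit{extended
attractor} is $\tOmega=\bigcap_{j\ge0}\tT^j(\tI)$. By compactness it is
nonempty and $\tT(\tOmega)=\tOmega$.

The \textit{itinerary} $\iota(z)\in\Sigma_3^+$ of $z\in\tI$ is the
sequence $s$ with $\tT^j(z)\in\tI_{s_j}$ for all $j\ge0$. Let
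$p\colon\tI\to I$ forget the signs. Since $p(\tI_a)=J_a$, every
one-sided or two-sided orbit of $\tT$ projects to a $0$-walk.

\begin{thm}\label{maintext}
Let $\un\in(\Np)^{\Np}$.
\begin{enumerate}[(a)]
\item There is a strictly order reversing topological conjugacy
$\tUpsilon^+\colon(\Dunp,S)\to(\tOmega,\tT)$ such that
$\tUpsilon^+(s)$ has itinerary $s$ for every $s\in\Dunp$.
\item The map $\tUpsilon=\tUpsilon^+\circ\pi$ is a topological
semiconjugacy from $(\Dun,S)$ onto $(\tOmega,\tT)$. For $j\ge0$ the
fiber over $\tT^j(0)$ is $\{S^j(t),S^j(\hat t)\}$, and every other
fiber is a single sequence.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The map $\iota$ is continuous and $\iota\circ\tT=S\circ\iota$.
By \eqref{formula}, $\iota(z)$ determines $p(z)$. For $y\in D$, the
points $y^-$ and $y^+$ are carried at the same time to $\mu_i^-$ and
$\mu_i^+$ for some $i$, so their itineraries differ. Hence $\iota$ is
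injective on $\tI$. If $z<z'$ and their itineraries first differ at
index $j$, then $\tT^j(z)<\tT^j(z')$. As the intervals are labeled
$3,2,1$ from left to right, $\iota(z)>\iota(z')$ lexicographically.

Since $\tT(\tOmega)=\tOmega$, each point of $\tOmega$ lies on a
two-sided orbit. Lemma~\ref{conseq}(c) then gives
$\iota(\tOmega)\subset\pi(\Dun)=\Dunp$. The set $\iota(\tOmega)$ is
nonempty, compact and shift invariant, so by minimality it equals
$\Dunp$. Thus $\iota\colon\tOmega\to\Dunp$ is a homeomorphism, and we
take $\tUpsilon^+$ to be its inverse.

(b) By (a) and Lemma~\ref{minset}, $\tUpsilon$ is a semiconjugacy onto
$\tOmega$. By Lemma~\ref{conseq}(b), $\iota(0)=\alpha$ and the points
$\tT^j(0)$ are all distinct. So the fiber over $\tT^j(0)$ contains the
two distinct sequences $S^j(t)$ and $S^j(\hat t)$.

Now let $s\ne s'$ be in one fiber, so that $\pi(s)=\pi(s')$. Let
$-j-1<0$ be the last index at which they differ. Then
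$\tUpsilon(S^{-j}s)=\tUpsilon(S^{-j}s')$. The shift orbits of $S^{-j}s$
and $S^{-j}s'$ are sent by $p\circ\tUpsilon$ to two-sided $0$-walks with
these itineraries. By Lemma~\ref{conseq}(d),
\[
\tUpsilon(S^{-j}s)=0\quad\text{and}\quad
\{s_{-j-1},s'_{-j-1}\}=\{1,2\}.
\]
So the fiber lies over $\tT^j(0)$, and $j$ depends only on the fiber.
Any two of its members therefore carry different symbols from $\{1,2\}$
at the one index $-j-1$. Hence it has at most two members.
\end{proof}

\begin{cor}
The extended attractor is a Cantor set. The only distinct points of
$\tOmega$ with a common image under $\tT$ are $\mu_1^+$ and $\mu_2^+$.
\end{cor}

\begin{proof}
An infinite minimal subshift is a Cantor set. Distinct points of
$\tOmega$ with a common image lie in different $\tI_a$ and on two-sided
orbits. By Lemma~\ref{conseq}(d) the image is $0$, so they are
$\mu_1^+$ and $\mu_2^+$. These do lie in $\tOmega$, being
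$\tUpsilon(S^{-1}\hat t)$ and $\tUpsilon(S^{-1}t)$.
\end{proof}

\section{The stable direction and the Rauzy fractal}\label{compare}
The proof of Theorem~\ref{main} is complete. We now check that the ITM,
its extension and the representing map agree with those in \cite{BS}.

\subsection{The stable direction}
Let $A_n$ be the Abelianization of $\Lambda_n$, so that
\[
A_n^T(w_1,w_2,w_3)=(w_2,\ (n+1)w_1+w_3,\ nw_1+w_3).
\]
In \cite{BS} the parameters are $\mu_1=-\ell_2/(\ell_3-\ell_2)$ and
$\mu_2=-\ell_1/(\ell_3-\ell_2)$, where $\vell$ is the limiting direction
of $(A_{n_1}\cdots A_{n_k})^{-T}\vec w$ for any $\vec w$ with signs
$(-,-,+)$. So we must show that this direction is that of our
$(\ell_1,\ell_2,\ell_3)=(-x_1,-x_2,1-x_2)$.

Fix $k$ and write $\vec w=(-\xi_{k+1},-\xi_{k+2},\xi_k-\xi_{k+2})$, so
that $\xi_{k+1}>0$ and $\xi_k>\xi_{k+2}>0$. Define
$\xi_{k-1},\dots,\xi_0$ by solving \eqref{rec} backward. The formula
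for $A_n^T$ gives
\[
(A_{n_1}\cdots A_{n_k})^{-T}\vec w=(-\xi_1,-\xi_2,\xi_0-\xi_2).
\]
By downward induction $\xi_{i-1}>\xi_i+\xi_{i+1}$ for $1\le i\le k$.
Thus the ratios $\rho_i=\xi_i/\xi_{i-1}$ lie in $(0,1)$ for $i\le k$,
and $\rho_i=F(\rho)_i$ for $i\le k-2$. Now \eqref{lip} gives
$|\rho_i-r_i|\le2^{-\lfloor(k-i)/2\rfloor}$. Taking $i=1,2$ and letting
$k\to\infty$ proves the claim.

\subsection{The extension}
In \cite{BS} every point of $[0,1]$ whose orbit meets $\{\mu_1,\mu_2\}$
is doubled, under the assumption that no positive iterate of $0$,
$\mu_1$ or $\mu_2$ lies in this set. We have $T(\mu_i)=0$. So to verify
the assumption, and to see that the doubled set is our $D$, it suffices
to show that no positive iterate of $0$ or of $1$ equals $0$.

Orbits of $T$ are $0$-walks, so for $0$ this follows from
Lemma~\ref{conseq}(b). For $1=x_0$, suppose a $k$-walk starts at $x_k$
and reaches $0$ in $m$ steps. Put $(x_{k+2},3)$ in front of it. As
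$x_{k+2}>x_{k+3}$, the first piece is then $\Lambda_{n_{k+1}}(2)$.
Deriving twice gives a $(k+2)$-walk that starts at $x_{k+2}$ and reaches
$0$ in at most $m-n_{k+1}$ steps. This cannot be repeated forever.

\subsection{The Rauzy fractal}
For a word $w$ put $\phi(w)=\sum_i\ell_{w_i}$. In \cite{BS} the real
coordinate of $s\in\Dun$ is the Dumont--Thomas series
$\sum_{k\ge0}\phi(U_k)$, and the Rauzy fractal is the set of its values.
Here $U_k$ is the part of the $(k+1)$-block containing $s_0$ that
precedes the $k$-block containing $s_0$. (The blocks are unique, since
at each level the cuts are forced.) In the walk of $s$, let $y^{(k)}$ be
the position at the start of this $k$-block. Then
$\phi(U_k)=y^{(k)}-y^{(k+1)}$ and $0\le y^{(k)}\le x_k$, so the series
telescopes to $y^{(0)}=p(\tUpsilon(s))$. Hence the Rauzy fractal is
$p(\tOmega)$, and \eqref{formula} is a closed form for the series.

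\section{The infimax family with $\Lambda_0$}\label{zero}
The lists in the next statement are those attached in
\cite[Theorem 7]{BT} to the maps of infinite type.

\begin{thm}
Theorem~\ref{maintext} holds for every list of integers $n_k\ge0$ such
that $n_k\ge1$ for infinitely many even $k$ and infinitely many odd $k$.
\end{thm}

\begin{proof}
Sections~\ref{walks} and~\ref{georep} use positivity of the $n_k$ only
through Lemmas~\ref{minset} and~\ref{scales}, so it suffices to prove
these.

The definitions of Section~\ref{prelim} still apply, and still
$|P_k|\to\infty$. The proof of Lemma~\ref{minset} needs only that, for
each $k$, all blocks of some higher level are built using all three
$k$-blocks. The words $W_m=\Lambda_{n_{k+1}}\cdots\Lambda_{n_m}(3)$ are
nested prefixes starting with $3$. Each $\Lambda_n$ sends $1$ to $2$ and
sends $2$ to a word containing $1$. So if $n_m\ge1$, then $W_m$ contains
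$1$ when $m-k$ is odd and $2$ when $m-k$ is even. Thus some $W_m$
contains all three symbols, and every $(m+2)$-block begins with
$\Lambda^{(k)}(W_m)$.

For Lemma~\ref{scales}, note that $F$ still maps $[0,1]^{\Np}$ to itself
and is continuous in the product topology. For each $m$, set $r_k=0$ for
$k>m$ and solve $r_k=F(r)_k$ downward for $k\le m$. Any limit point of
these sequences as $m\to\infty$ is a fixed point $r$, and
$0<r_k\le1/(n_k+1)$. So the numbers $x_k=r_1\cdots r_k$ are positive and
nonincreasing, tend to $0$, and satisfy \eqref{rec}. That equation can
be written
\[
x_{k-1}-x_k=n_kx_k+(x_{k+1}-x_{k+2}).
\]
Hence $x_{k-1}-x_k\ge n_{k+2i}\,x_{k+2i}$ for all $i\ge0$, and the right
side is positive for some $i$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BD}
V.~Berth\'e and V.~Delecroix, \emph{Beyond substitutive dynamical
systems: $S$-adic expansions}, RIMS K\^oky\^uroku Bessatsu
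\textbf{B46} (2014), 81--123.

\bibitem{BK}
M.~Boshernitzan and I.~Kornfeld, \emph{Interval translation mappings},
Ergodic Theory Dynam. Systems \textbf{15} (1995), 821--832.

\bibitem{BCH}
P.~Boyland, A.~de~Carvalho, and T.~Hall, \emph{Symbol ratio minimax
sequences in the lexicographic order}, Ergodic Theory Dynam. Systems
\textbf{35} (2015), 2371--2396.

\bibitem{BS}
P.~Boyland and W.~Severa, \emph{Geometric representation of the infimax
S-adic family}, Fund. Math. \textbf{240} (2018), no.~1. Numbering
follows arXiv:1603.09726.

\bibitem{BR}
H.~Bruin and S.~Radinger, \emph{Interval translation maps with weakly
mixing attractors}, arXiv:2312.10533.

\bibitem{BT}
H.~Bruin and S.~Troubetzkoy, \emph{The Gauss map on a class of interval
translation mappings}, Israel J. Math. \textbf{137} (2003), 125--148.

\bibitem{CS}
V.~Canterini and A.~Siegel, \emph{Geometric representation of
substitutions of Pisot type}, Trans. Amer. Math. Soc. \textbf{353}
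(2001), 5121--5144.

\bibitem{GH}
W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological dynamics}, Amer.
Math. Soc. Colloq. Publ., vol.~36, 1955.

\bibitem{HS}
P.~Hubert and A.~Skripchenko, \emph{Rigidity and nonrigidity for
interval translation maps}, arXiv:2611.27528.

\bibitem{K}
M.~Keane, \emph{Interval exchange transformations}, Math. Z.
\textbf{141} (1975), 25--31.

\bibitem{R}
G.~Rauzy, \emph{Nombres alg\'ebriques et substitutions}, Bull. Soc.
Math. France \textbf{110} (1982), 147--178.

\bibitem{ST}
J.~Schmeling and S.~Troubetzkoy, \emph{Interval translation mappings},
Dynamical systems (Luminy-Marseille, 1998), World Sci. Publ., River
Edge, NJ, 2000, pp.~291--302.

\end{thebibliography}

\end{document}
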